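# Intrinsic Schreier special objects by coordinatewise addition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montoli, Rodelo and Van der Linden proved that an object is intrinsic Schreier special exactly when its imaginary addition is a one-sided loop operation. They deduced that special objects are protomodular when the addition is associative, and that 2-Engel groups and Lie algebras are special for every natural imaginary splitting. We give short, self-contained proofs of all three results. Each rests on a single coordinatewise computation. The last proof covers all nilpotent groups, and so answers a question of those authors in the negative.

## 1. Results and previous work

The main theorem of [1] is Theorem A below, and Theorems B and C contain its applications in that paper. Definitions are in Section 2. Numbering of results in [1] and [2] follows the arXiv versions.

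**Theorem A** ([1, Theorem 8.2]). *An object is intrinsic Schreier special if and only if its imaginary addition is a one-sided loop structure.*

**Theorem B** ([1, Corollary 10.4]). *If the imaginary addition is associative on every object, then every intrinsic Schreier special object is protomodular.*

**Theorem C.** *Let $Y$ be a group or Lie algebra in which any two elements generate a nilpotent subgroup or subalgebra. Then $Y$ is intrinsic Schreier special for every natural imaginary splitting. In particular, this holds if $Y$ is 2-Engel.*

The 2-Engel case is [1, Propositions 11.12 and 12.1]. Theorem A was known earlier for Jónsson–Tarski varieties [2, Proposition 7.5], and Theorem B for monoids [3, 4]. I know of no proofs in full generality other than those in [1].

### What is new

We regard the imaginary morphisms out of a fixed object as the elements of an ordinary unitary magma. On products and pullbacks, these elements add coordinatewise. This replaces the earlier arguments as follows.

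* **Theorem A.** The proof in [1] checks four implications separately, and at one point unfolds the addition in terms of the comonad and the splitting. Here the identity $(a,0)+(b,b)=(a+b,b)$ shows at once that the two definitions consist of the same equations. A form of this identity appears in [1], where it is used for one of the two axioms.
* **Theorem B.** The proof in [1] establishes two lemmas on imaginary inverses, constructs an imaginary retraction, and then invokes the pullback result [2, Proposition 5.8]. Here one representable functor reduces the statement to one equation in a monoid. No retraction is needed.
* **Theorem C.** The proof in [1] develops commutator identities, describes all splittings by words, derives the normal form $[x,y]^kxy$, and verifies an explicit inverse. Here an induction on the centre replaces these steps. It treats groups and Lie algebras together and gives a stronger result.

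The proofs of A, B and C quote no result from [1] or [2]. Section 6 shows that the converse of the 2-Engel result, left open in [1], is false. We do not revisit the homological lemmas of [1, Section 7], on which these theorems do not depend.

The underlying techniques are classical. The use of generalised elements is the Yoneda method, and equation (2) is the usual decomposition of a monoid that splits over a group [3, 4]. Equation (3) is an interchange argument in the style of Eckmann and Hilton. For nilpotent groups, the bijectivity proved in Section 5 is a special case of Shmel'kin's theorem on equations [5]; see [6, 7] for related results on algebras and groups. We prove what we need directly.

## 2. Definitions and one lemma

Let $\mathbb C$ be a pointed category with finite limits and binary coproducts $\sqcup$. Let $(P,\delta,\varepsilon)$ be a comonad on $\mathbb C$ such that each $\varepsilon_X$ is a regular epimorphism. This includes the setting of [1]. We assume neither that $\mathbb C$ is regular nor that $PX$ is projective.

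An **imaginary morphism** $a\colon A\dashrightarrow X$ is a morphism $PA\to X$. Imaginary morphisms form the Kleisli category, with composition $b\circ a=b\,P(a)\,\delta_A$. A morphism $f$ of $\mathbb C$ is called *real* and is identified with $f\varepsilon$. For real $f$, the composite $f\circ a$ is the ordinary composite $fa$.

The imaginary morphisms out of $A$ are therefore described by the representable functor
$$U_A=\mathbb C(PA,-),$$
which preserves limits. We write elements of $U_A(X\times Y)$ as pairs $(a,b)$, and likewise for pullbacks. Each set $U_AX$ contains the zero morphism $0$.

Fix a **natural imaginary splitting**. This is a family $t\colon X\times Y\dashrightarrow X\sqcup Y$ such that
$$r\circ t=1,\qquad (u\sqcup v)\circ t=t\circ(u\times v)\quad\text{for all real }u,v,$$
where $r\colon X\sqcup Y\to X\times Y$ is the canonical morphism. The **imaginary addition** on $X$ is $\mu=\nabla\circ t\colon X\times X\dashrightarrow X$, where $\nabla$ is the codiagonal. For $a,b\in U_AX$, put
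$$a+b=\mu\circ(a,b).$$
Associativity of $\mu$ means that $+$ is associative on every $U_AX$.

**Lemma.** *We have $a+0=a=0+a$, and $f(a+b)=fa+fb$ for every real $f$. In particular, addition on products and pullbacks is coordinatewise.*

*Proof.* Omitting the symbols $\circ$, the two properties of $t$ give
$$f(a+b)=\nabla(f\sqcup f)\,t\,(a,b)=\nabla\, t\,(fa,fb)=fa+fb,$$
$$a+0=\nabla\, t\,(1\times 0)(a,a)=\nabla(1\sqcup 0)\,t\,(a,a)=\pi_1 r\,t\,(a,a)=a.$$
Symmetrically, $0+a=a$. The last assertion holds because projections are real. ∎

These rules appear in diagrammatic form in [1, Section 4]. We now state the definitions of [1] in this notation.

A split epimorphism $f\colon X\to Y$, with section $s$ and kernel $k\colon K\to X$, is **intrinsic Schreier** if some $q\colon X\dashrightarrow K$ satisfies
$$\text{(S1)}\quad kq+sf=1_X,\qquad\qquad \text{(S2)}\quad q\circ(k\pi_1+s\pi_2)=\pi_1 .$$
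Here $\pi_1,\pi_2$ are the projections of $K\times Y$. An object $Y$ is **intrinsic Schreier special**, or just *special*, if this holds for
$$f=\pi_2\colon Y\times Y\to Y,\qquad s=(1,1),\qquad k=(1,0).$$

The addition on $Y$ is a **one-sided loop structure** if some $q\colon Y\times Y\dashrightarrow Y$ satisfies
$$\text{(L1)}\quad q+\pi_2=\pi_1,\qquad\qquad \text{(L2)}\quad q\circ(\pi_1+\pi_2,\ \pi_2)=\pi_1 .$$
Write $a-b=q\circ(a,b)$. Precomposing (L1) and (L2) with $(a,b)$ gives the right loop laws $(a-b)+b=a$ and $(a+b)-b=a$ in every $U_AY$.

Finally, $Y$ is **protomodular** if the following holds for every split epimorphism $f\colon X\to Y$, with section $s$ and kernel $k$, and every $g\colon Z\to Y$. Put $W=Z\times_YX$. Then every monomorphism $m\colon M\to W$ through which both
$$(0,k)\colon K\to W\qquad\text{and}\qquad (1,sg)\colon Z\to W$$
factor is an isomorphism.

## 3. Proof of Theorem A

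For $k=(1,0)$ and $s=(1,1)$, the Lemma gives
$$ka+sb=(a,0)+(b,b)=(a+b,\ b).\tag{1}$$
So (S1) reads $(q+\pi_2,\ \pi_2)=(\pi_1,\pi_2)$, which is (L1). Likewise (S2) reads $q\circ(\pi_1+\pi_2,\ \pi_2)=\pi_1$, which is (L2). ∎

## 4. Proof of Theorem B

Let $Y$ be special, and take $f,s,k,g$ and $m\colon M\to W$ as in the definition of a protomodular object. By the Lemma and associativity, $U=U_W$ is a functor to monoids. By Theorem A, each $y\in UY$ has a left inverse $0-y$. Hence the monoid $UY$ is a group.

The image $S$ of $Um$ is a submonoid of
$$UW=\{(z,x)\in UZ\times UX: gz=fx\}.$$
It contains every pair $(z,sgz)$. It also contains every pair $(0,x)$ with $fx=0$, since such an $x$ factors through $k$.

Given $(z,x)\in UW$, put $y=gz=fx$. Then
$$(z,x)=\bigl(0,\ x+s(-y)\bigr)+(z,\ sy).\tag{2}$$
Both summands lie in $S$, because $f(x+s(-y))=y+(-y)=0$. Thus $S=UW$.

In particular, the regular epimorphism $\varepsilon_W\in UW$ factors through the monomorphism $m$. So $m$ is an isomorphism. ∎

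## 5. Proof of Theorem C

As in [1], groups and Lie algebras carry the free algebra comonad. Imaginary morphisms are then arbitrary functions, composed in the usual way. So $\mu$ is a binary operation on each object, which we write $x*y$.

By the Lemma, the neutral element is a unit for $*$, and all homomorphisms preserve $*$. In particular, subobjects are closed under $*$. By Theorem A, $Y$ is special exactly when every map
$$R_y\colon Y\to Y,\qquad x\mapsto x*y,$$
is bijective.

We use group notation. For Lie algebras, read $z+x$ for $zx$, $0$ for $1$, and "subalgebra" for "subgroup".

**Nilpotent $Y$.** We use induction on the nilpotency class, the trivial group being clear. Let $Z$ be the centre of $Y$. The map $Z\times Y\to Y$, $(z,x)\mapsto zx$, is a homomorphism, so it preserves $*$. Applying it to $(z,x)*(1,y)=(z,\ x*y)$ gives
$$R_y(zx)=z\,R_y(x).\tag{3}$$
Thus $R_y$ maps each coset of $Z$ bijectively onto a coset of $Z$. The induced map on $Y/Z$ is $R_{Zy}$, which is bijective by induction. Hence $R_y$ is bijective.

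**General $Y$.** Given $y,w\in Y$, the equation $x*y=w$ has a solution $x_0$ in the nilpotent subgroup $\langle w,y\rangle$. If $x\in Y$ is any solution, then $\langle x,y\rangle$ contains $w$, and hence contains $x_0$. This subgroup is nilpotent, so $x=x_0$.

**2-Engel $Y$.** The 2-Engel law $[[x,y],y]=1$ says that $[x,y]$ commutes with $y$. Exchanging the variables, its inverse $[y,x]$ commutes with $x$. So $[x,y]$ is central in $\langle x,y\rangle$, which is therefore nilpotent of class at most 2. ∎

## 6. The converse question

At the end of [1, Section 11] it is asked whether a group that is special for every natural imaginary splitting must be 2-Engel. Below we use $[x,y]=x^{-1}y^{-1}xy$. The convention in [1] is different, but under either one the 2-Engel law says that every element commutes with its conjugates.

**Corollary.** *The answer is no, both for groups and for Lie algebras over any field.*

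*Proof.* The dihedral group $\langle a,b\mid a^8=b^2=1,\ bab=a^{-1}\rangle$ has order 16, so it is nilpotent. However, $[[a,b],b]=a^4\neq1$.

The Lie algebra of strictly upper triangular $4\times4$ matrices is nilpotent. However, $[[x,y],y]=E_{14}\ne0$ for $x=E_{12}$ and $y=E_{23}+E_{34}$.

Theorem C applies to both examples. ∎

In the finite case, Theorem C is sharp. Put $e_0(x,y)=x$ and $e_{n+1}(x,y)=[e_n(x,y),y]$. We use two classical theorems, needed only here.

* **Zorn's theorem** [8]. A finite group is nilpotent if for all $x,y$ there is an $i$ with $e_i(x,y)=1$.
* **Engel's theorem** [9, Chapter II]. A finite-dimensional Lie algebra is nilpotent if every operator $[-,y]$ is nilpotent.

**Proposition.** *A finite group, or a finite-dimensional Lie algebra, is special for every natural imaginary splitting if and only if it is nilpotent.*

*Proof.* Theorem C gives sufficiency. Conversely, let $Y$ be special for every splitting.

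Suppose $Y$ is a finite group, and let $x,y\in Y$. By finiteness, $e_{i+n}(x,y)=e_i(x,y)$ for some $i\ge0$ and $n\ge1$. So $u=e_i(x,y)$ satisfies $e_n(u,y)=u$. The formula
$$t(a,b)=e_n(a,b)^{-1}ab,$$
evaluated in the coproduct, defines a natural imaginary splitting, because $r$ kills $[a,b]$. For this splitting, $u*y=y=1*y$. Since $R_y$ is injective, $u=1$. Zorn's theorem now applies.

Suppose $Y$ is a finite-dimensional Lie algebra. Let $y\in Y$ and $D=[-,y]$. Up to a nonzero scalar, the minimal polynomial of $D$ is $p(T)T^i$ with $p(0)=1$. The formula
$$t(a,b)=p([-,b])(a)+b$$
defines a natural imaginary splitting, again because $r$ kills $[a,b]$. For this splitting, $R_y(x)=p(D)x+y$, so $p(D)$ is injective. From $p(D)D^i=0$ we get $D^i=0$. Engel's theorem now applies. ∎

Klyachko, Mikheenko and Olshanskii [7] prove a related characterisation using equations with arbitrary coefficients: a finitely generated solvable group is nilpotent if and only if it contains a solution of every unimodular equation over it.
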